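\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem*{introA}{Theorem 1.2}
\newtheorem*{introB}{Proposition 1.1}
\newtheorem*{introC}{Theorem 3.2}
\newtheorem*{introD}{Theorem 4.3}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{question}[Theorem]{Question}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Torsion exponents for classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

An integer $N$ is said to annihilate a group if the order of each
element divides~$N$, and the least positive such $N$ is the exponent
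of the group. If $G$ is finite, the transfer shows that $|G|$
annihilates the integral homology $H_n(G)$ for all $n>0$. This is
often far from the truth: the homology of $(\Z/p)^k$ is annihilated
by~$p$, however large $k$ may be. One would like to know whether the
order of~$G$ can always be traded for its exponent.

In degree two this is Schur's exponent problem, which has a long
history. The exponent of $H_2(G)$ need not divide that of~$G$
(\cite{BKW}, \cite{VL}). Moravec~\cite{Mor} proved, using Zelmanov's
solution of the restricted Burnside problem, that it is nevertheless
bounded by a function of the exponent of~$G$. Sambonet's unitary
cover~\cite{Sa} gives a second approach. Both work with central
extensions, and so are tied to degree two. In higher degrees the
spectral sequences of a normal series give bounds that also involve
the derived length. By work of Razmyslov~\cite{Rz}, the derived length
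is unbounded already among finite groups of exponent $4$ or~$5$. For
$n\geqslant3$ we know of no earlier general bound in terms of the
exponent and the degree alone.

Our main result is that such a bound exists in every degree.
\begin{introA}
For all $n,e\geqslant 1$ there is a positive integer $N(n,e)$ which
annihilates $H_n(G)$ for every finite, or locally finite, group $G$
of exponent dividing~$e$.
\end{introA}

This comes from combining Zelmanov's theorem with an elementary local
to global principle, valid for all groups.
\begin{introB}
Let $G$ be any group. Suppose that for $1\leqslant k\leqslant n$ the
integer $m_k$ annihilates $H_k(H)$ for every subgroup $H$ generated by
$k$ elements. Then $m_1m_2\cdots m_n$ annihilates $H_n(G)$.
\end{introB}

In section~\ref{sec2} we give explicit bounds for exponents $4$
and~$5$, and show that the dependence on~$n$ cannot be removed.

In section~\ref{sec3} we pass to $p$-completions. Here the natural
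setting is a saturated fusion system $\cF$ over a finite $p$-group~$S$,
with its classifying space~$B\cF$ (\cite{BLO}, \cite{Ch}). If $\cF$
comes from a finite group $G$ with Sylow subgroup~$S$, then
$B\cF=BG^{\wedge}_p$. The other systems are called exotic.
\begin{introC}
For $n\geqslant2$, the exponent of $\pi_n(B\cF)$ is bounded by a
function of~$n$ and the exponent of~$S$.
\end{introC}

For the loop space one can ask instead for a bound that is independent
of the degree. Levi~\cite{Le} proved that if $G$ is a finite
$p$-perfect group, then $|S|$ annihilates the reduced homology of
$\Omega (BG^{\wedge}_p)$, and he obtained an exponent for the stable
homotopy as well. His method needs the group~$G$. For exotic systems
we know only of calculations in particular cases, such as~\cite{LS}.
In section~\ref{sec4} we prove the general statement.
\begin{introD}
For every saturated fusion system $\cF$ over $S$, the identity map of
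$\Sigma^{\infty}\Omega_0B\cF$ has order dividing~$|S|$. In particular
$|S|$ annihilates $\widetilde{E}_*(\Omega_0B\cF)$ for every
spectrum~$E$.
\end{introD}

The proof constructs a ``norm element'' of degree $|S|$ for the loop
group. In section~\ref{sec5} we show that when $B\cF$ is simply
connected no smaller degree is possible.

Homology has integer coefficients unless others are shown, and $p$
denotes a prime. We write $\Omega_0$ for the component of the constant
loop and $\bS$ for the sphere spectrum.

\section{}\label{sec1}

In this section we prove the main result. The argument is the method
of acyclic carriers (compare~\cite{EM}), used with carriers that are
acyclic only up to a bounded multiple.

Recall that $H_*(G)$ is the homology of the bar complex $C_*(G)$. The
group $C_k(G)$ is free Abelian on the symbols $[g_1|\dots|g_k]$, and
\begin{align*}
\partial[g_1|\dots|g_k]=[g_2|\dots|g_k]
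&+\sum_{i=1}^{k-1}(-1)^i[g_1|\dots|g_ig_{i+1}|\dots|g_k]\\
&+(-1)^k[g_1|\dots|g_{k-1}].
\end{align*}
For $\sigma=[g_1|\dots|g_k]$, let $G_\sigma$ be the subgroup generated
by $g_1,\dots,g_k$. If $\tau$ is a face of~$\sigma$, then
$G_\tau\subset G_\sigma$.

\begin{proposition}\label{prop1.1}
Let $G$ be any group. Suppose that for $1\leqslant k\leqslant n$ the
integer $m_k$ annihilates $H_k(H)$ for every subgroup $H$ generated by
$k$ elements. Then $m_1m_2\cdots m_n$ annihilates $H_n(G)$.
\end{proposition}
\begin{proof}
Put $N_0=1$ and $N_k=m_1\cdots m_k$. Starting from $s_0=0$, we
construct homomorphisms $s_k\colon C_k(G)\to C_{k+1}(G)$ for
$1\leqslant k\leqslant n$ such that
\begin{equation}\label{eq1.1}
\partial s_k+m_k\,s_{k-1}\partial=N_k\cdot 1
\qquad\text{and}\qquad
s_k(\sigma)\in C_{k+1}(G_\sigma)
\end{equation}
for each symbol $\sigma$ of length~$k$.

Suppose that $s_{k-1}$ has been constructed. Given $\sigma$ of
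length~$k$, set
\[
z_\sigma=N_{k-1}\sigma-s_{k-1}\partial\sigma .
\]
This chain lies in $C_k(G_\sigma)$, since $G_\tau\subset G_\sigma$ for
each face~$\tau$. We claim that it is a cycle. If $k=1$, every chain
is a cycle. If $k>1$, we apply \eqref{eq1.1} in degree $k-1$ to
$\partial\sigma$ and obtain
\[
\partial z_\sigma=N_{k-1}\partial\sigma-\partial s_{k-1}\partial\sigma
=m_{k-1}s_{k-2}\partial\partial\sigma=0 .
\]
The group $G_\sigma$ is generated by $k$ elements, so $m_kz_\sigma$ is
the boundary of some chain in $C_{k+1}(G_\sigma)$. Choose one, call it
$s_k(\sigma)$, and extend linearly. Then \eqref{eq1.1} holds in
degree~$k$.

If now $z\in C_n(G)$ is any cycle, \eqref{eq1.1} gives
$N_nz=\partial s_n(z)$.
\end{proof}

Note: A cycle may involve arbitrarily many elements of~$G$, and we do
not claim that $H_n(G)$ is generated by the homology of small
subgroups. Only the homotopy $s_n$ is local.

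We use Zelmanov's theorem in the following form (\cite{Z1}, \cite{Z2}).
If $q$ is a power of~$p$ and $k\geqslant1$, the finite groups on $k$
generators whose exponent divides~$q$ have bounded order. Let $r(k,q)$
be the largest of these orders. They are all powers of~$p$, so they
all divide $r(k,q)$.

\begin{Theorem}\label{theor1.2}
For all $n,e\geqslant 1$ there is a positive integer $N(n,e)$ which
annihilates $H_n(G)$ for every finite, or locally finite, group $G$
of exponent dividing~$e$.
\end{Theorem}
\begin{proof}
We show that we may take
\[
N(n,e)=\prod_{q}\ \prod_{k=1}^{n}r(k,q),
\]
where $q$ runs over the maximal prime powers dividing~$e$.

Suppose first that $G$ is finite. Let $S$ be a Sylow $p$-subgroup, and
let $q$ be the $p$-part of~$e$. A subgroup $H\subset S$ on $k$
generators has order dividing $r(k,q)$, so $r(k,q)$ annihilates
$H_k(H)$. By~\ref{prop1.1}, the product $r(1,q)\cdots r(n,q)$
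annihilates $H_n(S)$. The transfer shows that $H_n(S)$ maps onto the
$p$-primary part of the finite group $H_n(G)$. Letting $p$ vary, we
see that $N(n,e)$ annihilates $H_n(G)$.

A locally finite group is the directed union of its finite subgroups,
and homology commutes with directed unions. The general case follows.
\end{proof}

Only the prime power case of the restricted Burnside problem was
needed, so the proof does not depend on the classification of finite
simple groups.

\begin{corollary}\label{cor1.3}
Let $G$ be as in~\ref{theor1.2} and put $N=N(n,e)$. Then $N$
annihilates $H_n(G;A)$ and $H^n(G;A)$ for every trivial module~$A$.
Each class in $H^n(G;\mathbb{C}^{\times})$ is represented by a cocycle
whose values are $N^{\text{th}}$ roots of unity.
\end{corollary}
\begin{proof}
The universal coefficient sequences split, and $N(n-1,e)$ divides~$N$
when $n>1$. This gives the first statement. The second follows from
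the long exact sequence of the $N^{\text{th}}$ power map
of~$\mathbb{C}^{\times}$.
\end{proof}

\section{}\label{sec2}

In this section we look at the size of the bound. The numbers $r(k,q)$
are enormous, but \ref{prop1.1} asks only for the exponents of certain
homology groups, and these can be much smaller.

\begin{lemma}\label{lem2.1}
If $H$ has exponent dividing $e$ and derived length at most~$d$, then
$e^{kd}$ annihilates $H_k(H)$ for each $k\geqslant1$.
\end{lemma}
\begin{proof}
An Abelian group $A$ of exponent dividing~$e$ is a directed union of
finite products of cyclic groups. By the K\"unneth theorem,
$e$~annihilates $H_t(A)$ for $t>0$.

Now let $A$ be the last nontrivial term of the derived series of~$H$,
and consider the spectral sequence
\[
E^2_{s,t}=H_s(H/A;H_t(A))\Longrightarrow H_{s+t}(H).
\]
In total degree $k$, each of the $k$ terms with $t>0$ is annihilated
by~$e$. The remaining term is annihilated by $e^{k(d-1)}$, by
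induction on~$d$.
\end{proof}

Taking $m_k=e^{kd}$ in~\ref{prop1.1}, we obtain:
\begin{proposition}\label{prop2.2}
Suppose $G$ has exponent dividing~$e$, and every subgroup on $n$
generators has derived length at most~$d$. Then $e^{dn(n+1)/2}$
annihilates $H_n(G)$.
\end{proposition}

\begin{corollary}\label{cor2.3}
Let $e=4$ or $5$, and let $G$ be a locally finite group of
exponent~$e$. Then the exponent of $H_n(G)$ is at most $e^{a}$, where
\[
a=\tfrac12\,n(n+1)\bigl(1+\log_2 6n\bigr).
\]
\end{corollary}
\begin{proof}
A finite group on $n$ generators has nilpotency class at most $3n-1$
if its exponent divides~$4$ (\cite{Wr}), and at most $6n$ if its
exponent divides~$5$ (\cite{HNV}). A group of class~$c$ has derived
length at most $1+\log_2c$. Now apply~\ref{prop2.2}.
\end{proof}

Some finiteness hypothesis is needed in~\ref{theor1.2}. For large
odd~$e$, the second homology of the free Burnside group of exponent
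$e$ on two generators is free Abelian of infinite rank
(\cite[\S31]{Ol}).

The degree cannot be left out of the bound either, as wreath products
show. Their integral cohomology is studied in~\cite{Lea}. The rescaled
simplex and the alternation map in the next proof are used in a
similar way in~\cite{IKMS}.

\begin{proposition}\label{prop2.4}
Let $k\geqslant1$, $A=(\Z/p)^k$ and $m=p^k$. The group
$G=(\Z/p^2)^A\rtimes A$ has exponent dividing~$p^3$, and
$H_{2m-1}(G)$ contains an element of order $p^{k+2}$.
\end{proposition}
\begin{proof}
The first statement is clear. Since $H_{2m-1}(G)\cong H^{2m}(G)$, we
may work in cohomology. Put $q=p^2$, and let $W$ be the homogeneous
bar resolution of~$A$, with augmentation~$\epsilon$.

Up to chain equivalence, the cochain complex of $B\Z/q$ has a summand
$C=(\Z\xrightarrow{q}\Z)$ lying in degrees $1$ and~$2$. Hence the
cohomology of $\Hom_A(W,C^{\otimes A})$ is a summand of $H^*(G)$. In
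degree $2m-j$, the complex $C^{\otimes A}$ is the exterior power
$\Lambda^j=\Lambda^j\Z[A]$. Its differential is $q\partial$, where
$\partial$ is the boundary in the augmented chain complex of the
simplex with vertex set~$A$. The map
$\epsilon\colon W_0\to\Z=\Lambda^0$ is a cocycle of degree~$2m$. Let
$d$ be the order of its class. It suffices to show that $qm$
divides~$d$.

A cochain with coboundary $d\epsilon$ is a sequence of $A$-maps
$g_j\colon W_j\to\Lambda^{j+1}$. After an adjustment of signs these
satisfy
\[
q\partial g_0=d\epsilon,\qquad q\partial g_j=g_{j-1}\partial\quad(j\geqslant1).
\]
So $q$ divides $d$, and the maps $q^jg_j$ form a chain map from $W$ to
the chains of the simplex, covering multiplication by $d/q$. Compose
this with the equivariant chain map
\[
v_0\wedge\dots\wedge v_j\longmapsto
\frac{1}{(j+1)!}\sum_{\pi}\operatorname{sgn}(\pi)\,(v_{\pi(0)},\dots,v_{\pi(j)})
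\]
into $W\otimes\mathbb{Q}$. The $p$-adic valuation of $q^j/(j+1)!$ is
at least~$j$. After localizing at~$p$ we therefore have a chain map
$\psi\colon W\to W$ which is divisible by $p^j$ in degree~$j$. It
covers $d/q$, so it is equivariantly chain homotopic to multiplication
by~$d/q$.

Let $M$ be the image of $\partial\colon W_k\to W_{k-1}$, and let
$z\colon W_k\to M$ be the evident cocycle. By dimension shifting,
$H^k(A;M)$ is cyclic of order~$m$, generated by~$[z]$. Write
$\psi_k=m\psi'$. Since $M$ is torsion free, $z\psi'$ is a cocycle.
Thus
\[
(d/q)[z]=[z\psi_k]=m[z\psi']=0,
\]
and $m$ divides $d/q$.
\end{proof}

\section{}\label{sec3}

In this section we list what we need about fusion systems and
apply~\ref{theor1.2} to their homotopy groups.

Let $\cF$ be a saturated fusion system over a finite $p$-group~$S$.
By~\cite{Ch} it has a unique centric linking system. The
$p$-completed nerve of that category is $B\cF$, and there is a
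canonical map $\theta\colon BS\to B\cF$. A class in $H^*(BS;\F_p)$ is
called stable if, for each $P\subset S$, it has the same pullback
along all the $\cF$-morphisms $P\to S$. We use the following facts.

\smallskip
\textup{(a)}\hspace*{0.5em}For each $\cF$-morphism
$\varphi\colon P\to S$, the maps $\theta\circ B\varphi$ and
$\theta|_{BP}$ are homotopic (\cite[\S4]{BLO}).

\textup{(b)}\hspace*{0.5em}$\theta^*$ is an isomorphism from
$H^*(B\cF;\F_p)$ onto the ring of stable classes (\cite[5.8]{BLO}).

\textup{(c)}\hspace*{0.5em}There are finitely many $\cF$-morphisms
$\varphi_i\colon P_i\to S$ such that $a=\sum_i[S:P_i]$ is congruent
to $1$ mod~$p$, and $\sum_i\tr_{P_i}^S\varphi_i^*$ is an idempotent of
$H^*(BS;\F_p)$ whose image is the ring of stable classes
(\cite[5.5]{BLO}). These morphisms describe the orbits of a
characteristic biset, a notion due to Linckelmann and Webb.

\textup{(d)}\hspace*{0.5em}$\Sigma^{\infty}B\cF$ is a retract of
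$\Sigma^{\infty}BS$ (\cite[\S5]{BLO}, \cite{Ra}).

\textup{(e)}\hspace*{0.5em}The universal cover of $B\cF$ is the
classifying space of a saturated fusion system over a subgroup
$T\subset S$, the hyperfocal subgroup (\cite[2.5, 4.4]{BCGLO}).

\smallskip
The next lemma is a uniform version of a familiar argument of Serre.
\begin{lemma}\label{lem3.1}
Given positive integers $n$ and $N$, there is a positive integer $N'$
with the following property. If $X$ is simply connected and $N$
annihilates $H_k(X)$ for $1\leqslant k\leqslant n$, then $N'$
annihilates $\pi_k(X)$ for $k\leqslant n$.
\end{lemma}
\begin{proof}
Suppose $A$ is an Abelian group annihilated by~$c$. It is a directed
union of finite sums of groups $\Z/d$ with $d\mid c$. By the K\"unneth
theorem, $\widetilde{H}_j(K(A,i))$ is annihilated by any common
multiple of the orders of the finite groups
$\widetilde{H}_l(K(\Z/d,i))$, where $l\leqslant j$ and $d\mid c$. This
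bound depends only on $i$, $j$ and~$c$.

We now use induction on~$n$. Let $Y$ be the Postnikov section of $X$
with homotopy groups $\pi_2(X),\dots,\pi_{n-1}(X)$. Their exponents
are bounded in terms of $n$ and~$N$. By the previous paragraph and the
Serre spectral sequence, so is the exponent of $H_{n+1}(Y)$. The
relative Hurewicz theorem gives an exact sequence
\[
H_{n+1}(Y)\to\pi_n(X)\to H_n(X),
\]
which completes the induction.
\end{proof}

\begin{Theorem}\label{theor3.2}
For $n\geqslant2$, the exponent of $\pi_n(B\cF)$ is bounded by a
function of~$n$ and the exponent of~$S$.
\end{Theorem}
\begin{proof}
Let $e$ be the exponent of~$S$, and let $X$ be the universal cover
of~$B\cF$. By (d) and~(e), $H_k(X)$ is a summand of $H_k(T)$ for a
subgroup $T\subset S$. By~\ref{theor1.2} it is annihilated by $N(n,e)$
for $1\leqslant k\leqslant n$. Apply~\ref{lem3.1}.
\end{proof}

\section{}\label{sec4}

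In this section we bound the torsion of the loop space in all degrees
at once. Write $B=B\cF$. Until we reach~\ref{theor4.3} we assume that
$B$ is simply connected, with base point~$b$. By~(d), the reduced
homology groups of~$B$ are finite $p$-groups. Hence so are the
homotopy groups of~$B$ and of $\Sigma^{\infty}\Omega B$.

By a local system $M$ we mean a spectrum parametrized over~$B$, that
is, a functor from the $\infty$-groupoid $B$ to spectra. For a map
$Y\to B$, let $\Gamma(Y;M)$ be the spectrum of sections of the
pullback of~$M$, and put
\[
H^i(Y;M)=\pi_{-i}\Gamma(Y;M).
\]
The functor $\Gamma(Y;-)$ preserves cofibration sequences and homotopy
limits. A homotopy between two maps $Y\to B$ gives an equivalence
between the corresponding functors. A finite covering $Y'\to Y$ gives
a transfer $\Gamma(Y';M)\to\Gamma(Y;M)$, natural in~$M$, which sums a
section over the fibers.

Since $B$ is simply connected, the groups $\pi_0(M_x)$ for $x\in B$
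are canonically identified with $\pi_0(M_b)$. If $Y$ is connected,
evaluation at any point of~$Y$ therefore gives one and the same
homomorphism
\[
\deg\colon H^0(Y;M)\to\pi_0(M_b).
\]
Pullbacks and homotopies preserve the degree. The transfer along a
connected covering with $d$ sheets multiplies it by~$d$.

Call $M$ small if $\bigoplus_i\pi_i(M_b)$ is a finite $p$-group. The
Postnikov layers of a local system are constant, because $B$ is simply
connected. So a small system is built by finitely many cofibration
sequences from suspensions of the constant system~$H\F_p$. In
particular each group $H^i(B;M)$ is then finite.

The proof of the next lemma follows the way in which
Molinier~\cite{Mol} extends (b) to twisted discrete coefficients. A
related splitting of cochain spectra appears in~\cite{BCHV}.
\begin{lemma}\label{lem4.1}
Suppose $M$ is small and $t\in H^0(BS;M)$. Then there is a class
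$x\in H^0(B;M)$ with $\deg x=\deg t$.
\end{lemma}
\begin{proof}
For each morphism $\varphi_i$ in~(c), choose a homotopy as in~(a). No
compatibility between these choices is required. Pullback along
$B\varphi_i$, followed by the equivalence given by the homotopy and
then by the transfer, is a composition
\[
\Gamma(BS;M)\to\Gamma(BP_i;M)\to\Gamma(BS;M).
\]
Let $\omega$ be the sum of these compositions. It is a self map of
$\Gamma(BS;M)$, natural in~$M$, and on $H^0$ we have
\begin{equation}\label{eq4.1}
\deg(\omega y)=a\deg y .
\end{equation}

Let $T^*(M)$ be the direct limit of the sequence
\[
H^*(BS;M)\xrightarrow{\omega}H^*(BS;M)\xrightarrow{\omega}\cdots.
\]
Direct limits are exact, so $T^*$ takes cofibration sequences to long
exact sequences. Composing $\theta^*$ with the map from the first term
to the limit, we get a homomorphism
\[
\lambda\colon H^*(B;M)\to T^*(M)
\]
which is compatible with these sequences.

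If $M=H\F_p$, then $\omega$ is the idempotent in~(c), so $\lambda$ is
an isomorphism by~(b). By the five lemma, $\lambda$ is an isomorphism
for every small~$M$. Hence there is a class $x\in H^0(B;M)$ such that
$\omega^j(\theta^*x-t)=0$ for some~$j$. By \eqref{eq4.1},
\[
a^j(\deg x-\deg t)=0 .
\]
Since $a$ is prime to $p$ and $\pi_0(M_b)$ is a $p$-group,
$\deg x=\deg t$.
\end{proof}

Now let $R$ be the local system whose fiber at $x$ is
$\Sigma^{\infty}_+$ of the space of paths from $b$ to~$x$. It is free
on one generator: homotopy classes of maps $R\to M$ correspond
bijectively to elements of $\pi_0(M_b)$, by evaluation on the constant
path. Let $\epsilon\colon R\to\bS$ be the map to the constant system
that corresponds to~$1$. Over the base point we have
\[
R_b=\Sigma^{\infty}_+\Omega B\simeq\bS\vee\Sigma^{\infty}\Omega B,
\]
and the second summand is the fiber of~$\epsilon$. Let
$c\colon R\to\widehat{R}$ be the fiberwise $p$-completion. Then
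$\pi_0(\widehat{R}_b)$ is the ring $\Z_p$ of $p$-adic integers.

A class in $H^0(B;\widehat{R})$ is a homotopy invariant element in the
completed group ring of~$\Omega B$. The following class plays the part
of the sum of the elements of a finite group.
\begin{proposition}\label{prop4.2}
There is a class $\nu\in H^0(B;\widehat{R})$ of degree~$|S|$.
\end{proposition}
\begin{proof}
For $k\geqslant1$, let $M_k$ be the fiberwise Postnikov section of
$R/p^k$ through dimension~$k$. Each $M_k$ is small, and the group
$\pi_0$ of its fiber is $\Z/p^k$. These systems form a tower with
homotopy limit~$\widehat{R}$.

Take the class of degree~$1$ on the contractible space $ES$, and
transfer it along $ES\to BS$. This gives a class of degree $|S|$ in
$H^0(BS;M_k)$. By~\ref{lem4.1}, the set $X_k$ of classes of degree
$|S|$ in $H^0(B;M_k)$ is not empty.

The $X_k$ form a tower of nonempty finite sets, so their inverse limit
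is not empty. By the Milnor sequence, a point of this limit comes from
a class $\nu\in H^0(B;\widehat{R})$. The degree of $\nu$ is congruent
to $|S|$ modulo $p^k$ for every~$k$, so it equals~$|S|$.
\end{proof}

\begin{Theorem}\label{theor4.3}
For every saturated fusion system $\cF$ over $S$, the identity map of
$\Sigma^{\infty}\Omega_0B\cF$ has order dividing~$|S|$. In particular
$|S|$ annihilates $\widetilde{E}_*(\Omega_0B\cF)$ for every
spectrum~$E$.
\end{Theorem}
\begin{proof}
The space $\Omega_0B\cF$ is the loop space of the universal cover. So
by~(e) we may assume that $B=B\cF$ is simply connected.

Regard the class $\nu$ of~\ref{prop4.2} as a map of local systems
$\bS\to\widehat{R}$. The two maps
\[
\nu\epsilon,\ |S|\cdot c\colon R\to\widehat{R}
\]
correspond to the same element of $\pi_0(\widehat{R}_b)$. By the
universal property of $R$ they are homotopic.

Restrict to the fiber over~$b$. The map $\nu\epsilon$ is null on the
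summand $\Sigma^{\infty}\Omega B$, and hence so is $|S|\cdot c$. This
summand is already $p$-complete, since its homotopy groups are finite
$p$-groups. So the restriction of $c$ to it has a left homotopy
inverse. It follows that $|S|$ times the identity map of
$\Sigma^{\infty}\Omega B$ is null homotopic.
\end{proof}

Note: The proof shows that $|S|$ may be replaced by the order of the
hyperfocal subgroup.

There is also an unstable consequence.
\begin{corollary}\label{cor4.4}
The Whitehead product of any two classes of dimension at least two in
$\pi_*(B\cF)$ is annihilated by~$|S|$.
\end{corollary}
\begin{proof}
Put $X=\Omega_0B\cF$. Let $\alpha\in\pi_i(X)$ and $\beta\in\pi_j(X)$
be the adjoint classes, ordered so that $i\leqslant j$. Their Samelson
product is the composition
\[
S^i\wedge S^j\xrightarrow{\alpha\wedge1}X\wedge S^j
\xrightarrow{1\wedge\beta}X\wedge X\to X .
\]
The space $X\wedge S^j$ is $j$-connected and $i+j\leqslant2j$, so
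$\pi_{i+j}(X\wedge S^j)$ is a stable homotopy group of~$X$. It is
annihilated by $|S|$, by~\ref{theor4.3}.
\end{proof}

\section{}\label{sec5}

In this section we consider how far these bounds can be improved. The
constant in~\ref{theor4.3} is attained. For example, $G=SL_2(\F_5)$
has $H_1(G)=H_2(G)=0$ and $H_3(G)=\Z/120$. So $BG^{\wedge}_2$ is
$2$-connected and
\[
H_2(\Omega (BG^{\wedge}_2))\cong\pi_3(BG^{\wedge}_2)\cong\Z/8,
\]
while a Sylow $2$-subgroup has order~$8$. The degree in~\ref{prop4.2},
on the other hand, is optimal in every case.

\begin{proposition}\label{prop5.1}
If $B=B\cF$ is simply connected, the image of
\[
\deg\colon H^0(B;\widehat{R})\to\Z_p
\]
is exactly $|S|\cdot\Z_p$.
\end{proposition}
\begin{proof}
The image is an ideal, and it contains $|S|$ by~\ref{prop4.2}. Let $C$
be the fiberwise $p$-completion of $H\Z\wedge R$, and let
$\overline{C}=C/p=H\F_p\wedge R$. Pulling back along~$\theta$, we
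regard local systems as spectra with an action of~$S$. We first show
that the Tate spectrum $C^{tS}$ is contractible. For this we use a
Koszul complex, as in~\cite{BC}.

The mod~$p$ Chern classes of the regular representation of $S$ are
stable. By~(b) they come from classes $y_1,\dots,y_r$ of positive
degree in $H^*(B;\F_p)$. By Venkov's theorem~\cite{Ve},
$H^*(BS;\F_p)$ is a finitely generated module over
$\F_p[y_1,\dots,y_r]$. View each $y_i$ as a map
$\Sigma^{-|y_i|}H\F_p\to H\F_p$ of constant systems of
$H\F_p$-modules. Let $K$ be the tensor product, over $H\F_p$, of the
cofibers of these maps.

The module $H^*(BS;K)$ is finitely generated over
$\F_p[y_1,\dots,y_r]$, and each $y_i$ acts nilpotently on it. So it is
finite dimensional. Since $S$ is a $p$-group, a minimal injective
resolution of $K$ over $\F_p[S]$ is then a finite complex of finitely
generated free modules. Thus $\overline{C}\otimes K$ is finitely built
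from induced objects, and its Tate spectrum is contractible.

By the universal property of~$R$, the map
\[
1\otimes y_i\colon\Sigma^{-|y_i|}\overline{C}\to\overline{C}
\]
corresponds to an element in a negative homotopy group
of~$\overline{C}_b$. It is therefore null. It follows that
$\overline{C}$ is a retract of $\overline{C}\otimes K$, so
$\overline{C}^{\,tS}\simeq*$. Thus $p$ acts invertibly on $C^{tS}$.
But $C^{tS}$ is a module over $H\Z^{tS}$, and
$\pi_0(H\Z^{tS})=\Z/|S|$. Hence $C^{tS}\simeq*$.

Consequently the norm map
\[
\Z_p=\pi_0(C_{hS})\to\pi_0(C^{hS})=H^0(BS;C)
\]
is onto. Its composition with $\deg$ is multiplication by~$|S|$, so
every class in $H^0(BS;C)$ has degree divisible by~$|S|$. The natural
map $H^0(B;\widehat{R})\to H^0(BS;C)$ preserves degrees, and the
result follows.
\end{proof}

We have not obtained a bound for $\pi_n(B\cF)$ that is independent
of~$n$, and none follows formally from~\ref{theor4.3}. Indeed, the
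counterexamples to Moore's conjecture in \cite{HLWY} and~\cite{IKMS}
are suspensions whose loop spaces have finite stable order, although
their homotopy groups have no exponent.

Nor do we know the true growth of the best constant
in~\ref{theor1.2}. By~\ref{prop2.4} it can be unbounded in~$n$, and
by~\ref{cor2.3} its logarithm is $O(n^2\log n)$ when $e=4$ or~$5$.
\begin{question}\label{ques5.2}
Is there, for each $e$, a positive integer $C(e)$ such that $C(e)^n$
annihilates $H_n(G)$ for all $n\geqslant1$ and all finite groups $G$
of exponent~$e$?
\end{question}

\end{document}
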